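\documentclass[oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\jj}{\mathcal{J}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\IEmb}{\Im\mathrm{Emb}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\ccrit}{c_{\mathrm{crit}}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tM}{\widetilde{M}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Fiber integrals and symplectic balls]{Fiber integrals and the space of symplectic balls in rational ruled $4$-manifolds}
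\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a rational ruled symplectic $4$-manifold, and let $c$ lie between its critical capacity and its Gromov width. Anjos, Lalonde and Pinsonnault described the rational homotopy type, the minimal model and the rational cohomology ring of the space of symplectic balls of capacity $c$ in $M$. We give a short derivation that treats both $S^2$-bundles at once. Three fiber integrals and a dimension count determine the cohomology of the classifying spaces of the stabilizers of a point and of a ball. Each ring has a single relation, and the minimal model is read off from the quotient of the two relations. The argument also shows that one differential in the original statement has to be corrected.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short computation of the rational homotopy type of the space of large symplectic balls in a rational ruled $4$-manifold, the subject of Anjos--Lalonde--Pinsonnault~\cite{ALP}. Throughout, $M=M^i_\mu$ is one of the following:
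\begin{itemize}
\item for $i=0$, the product $S^2\times S^2$;
\item for $i=1$, the non-trivial $S^2$-bundle over $S^2$.
\end{itemize}
It carries the standard symplectic form for which the fiber class $F$ has area $1$ and the section class $B$ of self-intersection $-i$ has area $\mu$. We write $\Emb$ for the space of symplectic embeddings into $M$ of the closed ball $B^4(c)$ of capacity $c$, with the $C^\infty$-topology, and $\IEmb=\Emb/\Symp(B^4(c))$ for the space of their images. All cohomology has rational coefficients.

\subsection{Earlier results}

Let $\mu>1$, define the integer $\ell$ by $\ell<\mu\le\ell+1$, and put $\ccrit=\mu-\ell$. Balls exist exactly when $c<1$. Lalonde--Pinsonnault~\cite{LP} and Pinsonnault~\cite{Pi} proved that $\IEmb\simeq M$ for $c<\ccrit$. For $c\ge\ccrit$ they found the rational homotopy groups of $\IEmb$ and showed that it is not homotopy equivalent to a finite complex. As in \cite{ALP}, we assume from now on that
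\[
\mu>1\qquad\text{and}\qquad \ccrit\le c<1 .
\]
We use the notation
\[
n=2\ell+i\ge 2,\qquad r=n/2,\qquad a=\PD(F),\qquad b=\PD\big(B+\tfrac i2F\big),
\]
so that $H^*(M)=\Q[a,b]/\langle a^2,b^2\rangle$ and $\int_M ab=1$ for both bundles.

Fix $\iota\in\Emb$, with center $p=\iota(0)$, and consider the groups
\[
G_c\subset G_p\subset G=\Symp(M).
\]
Here $G_p$ is the stabilizer of $p$, and $G_c$ consists of those $\phi$ with $\phi\circ\iota\in\iota\circ\U(2)$. Let $\tG$ be the symplectomorphism group of the blow-up $\tM$ of $M$ along $\iota$.

\begin{prop}[{\cite[\S2]{AM}, \cite{MD1}, \cite[\S2]{LP}, \cite[Lemma 1.2]{Pi}}]\label{prop:setting}
The group $G$ is connected and acts transitively on $\Emb$. The resulting map $G/G_c=\Emb/\U(2)\to\IEmb$ is a weak homotopy equivalence. The groups $G_c$ and $\tG$ are joined by a chain of homomorphisms that are weak homotopy equivalences, so that $BG_c\simeq B\tG$.
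\end{prop}

\subsection{The framework}

We prove the following statements.
\begin{itemize}
\item Theorem~\ref{thm:fibration}: the map sending a ball to its center is a fibration over $M$ whose fiber is rationally $S^{2n-1}\times\Omega S^{2n+1}$.
\item Theorems~\ref{thm:model} and~\ref{thm:modelEmb}: the minimal models of $\IEmb$ and of $\Emb$.
\item Corollaries~\ref{cor:ring} and~\ref{cor:ringEmb}: their cohomology rings. In particular, neither space has the homotopy type of a finite-dimensional CW-complex.
\end{itemize}
These are the main results of \cite{ALP}, for the same range of parameters, with the correction described in \S\ref{ss:correction}. We do not discuss the integral and mod~$p$ refinements obtained there for $i=0$ and $\mu\le2$.

We identify $\IEmb$ with $G/G_c$, so that the center map becomes the projection to $G/G_p=M$. Taking $BG_c=EG/G_c$ and $BG_p=EG/G_p$, the inclusion of one $G$-orbit in $EG$ gives a pullback square of fibrations
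\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
\IEmb \ar[r]\ar[d] & BG_c\ar[d]\\
M\ar[r]^-{\kappa} & BG_p .
}}
\end{equation}
The proof has three steps.

\begin{trivlist}
\item[\textit{Step 1.}] The known stratifications of the spaces of almost complex structures bound the Betti numbers of $BG_p$ and $BG_c$ from above.

\item[\textit{Step 2.}] We define three classes $x,y,z\in H^2(BG_p)$ and restrict them to tori. The subrings they generate already attain the bounds of Step~1. This determines both cohomology rings and the map between them.

\item[\textit{Step 3.}] Each ring has one relation, and the two relations differ by a linear factor. This gives a model of the right-hand column of \eqref{eq:square}, which we pull back to $M$.
\end{trivlist}

\subsection{A correction}\label{ss:correction}

Theorem~5.1 of \cite{ALP} gives the differential of the last generator of the minimal model of $\IEmb$ as $dh=q\,bg$, with $q\neq0$ and $b^2=0$ in cohomology. This formula cannot hold. The correct one is
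\[
dh=(b+ra)\,g,
\]
and $(b+ra)^2\ne0$. The rational homotopy groups and the Betti numbers of $\IEmb$ are unaffected, but the cohomology ring changes. The model of $\Emb$ stated in \cite{ALP} is correct except when $n=2$, where $dh$ vanishes. Remark~\ref{rem:comparison} shows that the two answers are not isomorphic, and that for $i=0$ ours also follows from the formulas of \cite{ALP}.

\subsection{Relation to previous proofs}

Our input from $J$-holomorphic curve theory consists of Propositions~\ref{prop:setting} and~\ref{prop:strata}. Both predate \cite{ALP} and are also the starting point there. From them, \cite{ALP} follows Abreu--Granja--Kitchloo~\cite{AGK} and builds $B\tG$ as an iterated homotopy pushout. That route needs the space of integrable complex structures, the isotropy representations on the normal bundles of the strata, and the limits of the groups as $\mu\to\infty$. The differentials are then found with Whitehead products and the Eilenberg--Moore spectral sequence. Homotopy decompositions also underlie the later work \cite{AP,AKP} on further blow-ups. The present proof uses none of these tools. Nor does it use the earlier computations of the rational homotopy or cohomology of $G$, $\tG$, their classifying spaces, or $\IEmb$.

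Several of the ideas are borrowed. Step~1 is the equivariant Morse inequality in the style of Atiyah--Bott~\cite{AB}. Januszkiewicz and K\k{e}dra~\cite{JK} bounded the Betti numbers of such classifying spaces from below by restricting fiber integrals to several toric actions, and fiber integrals of extensions of classes of $M$ occur in McDuff~\cite{MD3}. The description of the relation as a product of kernels of restrictions to compact subgroups comes from \cite{AGK} and \cite[Appendix B]{ALP}. For $i=0$, our linear forms $\lambda_k$ are the ones found in \cite{ALP}. The simplification comes from working over $BG_p$, where three explicit generators are available, and from observing that the upper and lower bounds agree.

\subsection{Outline}

Section~\ref{se:stabilizers} carries out Steps 1 and 2, apart from a short calculation placed in Appendix~\ref{app}. Section~\ref{se:fibration} identifies the fiber of the center map. Sections~\ref{se:model} and~\ref{se:modelEmb} give the minimal models, and Section~\ref{se:rings} the cohomology rings.

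\section{The stabilizers of a point and of a ball}\label{se:stabilizers}

\subsection{The stratifications}

Let a topological group $\Gamma$ act on a contractible Fr\'echet manifold $\jj$. By a \emph{stratification} we mean a finite partition of $\jj$ into invariant submanifolds $S_j$, of finite codimensions $d_j$, with two properties. Each union $U_j=\bigcup_{j'\le j}S_{j'}$ is open. Each $S_j$ contains an orbit $\Gamma/K_j$, with $K_j$ a compact connected Lie group, whose inclusion in $S_j$ is a weak homotopy equivalence.

\begin{prop}\label{prop:strata}
\mbox{}
\begin{enumerate}
\item \textup{(Abreu--McDuff \cite[\S2]{AM}.)} The action of $G$ on the compatible almost complex structures of $M$ has a stratification indexed by the integers $0\le j\le n$ with $j\equiv n\pmod 2$. For $j=0$ we have $d_0=0$ and $K_0=\SO(3)\times\SO(3)$. For $j\ge1$ we have $d_j=2j-2$, and $K_j$ is $S^1\times\SO(3)$ or $\U(2)$. The group $K_j$ is the K\"ahler isometry group for an identification of $M$ with the Hirzebruch surface $\F_j$, ruled by spheres in class $F$.
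\item \textup{(Lalonde--Pinsonnault \cite[\S4]{LP}, Pinsonnault \cite{Pi}; see also \cite{MD2}.)} The group $\tG$ is connected. Its action on the tame almost complex structures of $\tM$ has a stratification with $n$ strata, of codimensions $0,2,\dots,2n-2$, in which every $K_j$ is a $2$-torus.
\end{enumerate}
\end{prop}

Part (2) is usually stated for $i=0$, with $2\ell$ strata when $c\ge\ccrit$ and $2\ell+1$ strata when $c<\ccrit$. This covers $i=1$ as well. In that case $\tM$ is also the blow-up of $M^0_{\mu+1-c}$ with capacity $1-c$, see \cite[\S1]{Pi}. The latter manifold has the same $\ell$, and its critical capacity $\ccrit+1-c$ exceeds $1-c$.

The groups $G$, $G_p$ and $G_c$ are all connected (for $G_p$, because $M$ is simply connected). Hence their classifying spaces are simply connected.

\subsection{An upper bound for the Betti numbers}

Write $P(Y)=\sum_m\dim H^m(Y)\,t^m$, and use the same notation for the Hilbert series of a graded vector space. Inequalities between series are meant coefficientwise.

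\begin{lemma}\label{le:upper}
We have
\[
P(BG_c)\le\frac{1-t^{2n}}{(1-t^2)^3},\qquad P(BG_p)\le\frac{1-t^{2n+2}}{(1-t^2)^3}.
\]
\end{lemma}

\begin{proof}
Given a stratification, form the homotopy orbit spaces over a CW model of $B\Gamma$. They are locally products over $B\Gamma$. So the closed subset $(S_j)_{h\Gamma}\subset(U_j)_{h\Gamma}$ is locally of the form $W\times\{0\}\subset W\times\R^{d_j}$, with $W$ locally contractible. The local cohomology along this subset is therefore a rank one local system placed in degree $d_j$. It is trivial because $(S_j)_{h\Gamma}\simeq BK_j$ is simply connected. This gives the Thom isomorphism
\[
H^*_\Gamma(U_j,U_j\setminus S_j)\cong H^{*-d_j}(BK_j),
\]
with no need for an invariant tubular neighborhood. As $\jj$ is contractible, the exact sequences of these pairs yield
\begin{equation}\label{eq:morse}
P(B\Gamma)\le\sum_j t^{d_j}P(BK_j).
\end{equation}

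For $\Gamma=\tG$ the right-hand side is $(1+t^2+\dots+t^{2n-2})/(1-t^2)^2$, which is the first bound.

The Serre spectral sequence of $M\to BG_p\to BG$ gives $P(BG_p)\le(1+t^2)^2P(BG)$. We apply \eqref{eq:morse} to $G$. Here $P(BK_0)=(1-t^4)^{-2}$, and $P(BK_j)=(1-t^2)^{-1}(1-t^4)^{-1}$ for $j\ge1$. After multiplication by $(1+t^2)^2$, the stratum $S_j$ contributes
\[
\frac{1}{(1-t^2)^2}\quad\text{if }j=0,\qquad\qquad\frac{t^{2j-2}+t^{2j}}{(1-t^2)^2}\quad\text{if }j\ge1 .
\]
For either parity of $n$ the sum is $(1+t^2+\dots+t^{2n})/(1-t^2)^2$.
\end{proof}

\subsection{The tori}

Let $I=\{-r,-r+1,\dots,r\}$, a set of $n+1$ integers or half-integers. For $k\in I$ put $C_k=B+(k+\frac i2)F$. This class is dual to $b+ka$, has self-intersection $2k$, and has area $\ccrit+r+k$.

\begin{lemma}\label{le:tori}
For each $k\in I$ there is a torus $T_k\subset G_p$ acting torically on $M$, whose moment polygon is a trapezoid. Two opposite edges correspond to spheres in class $F$. The other two correspond to a sphere in class $C_k$ through $p$ and to a sphere in class $C_{-k}$. If $k\ne-r$, we can choose $T_k\subset G_c$.
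\end{lemma}

\begin{proof}
A maximal torus of $K_{2|k|}\subset G$ gives the standard toric action on $\F_{2|k|}$, whose four invariant spheres are in the stated classes. Choose a fixed point $p'$ on a sphere in class $C_k$. The edges at the corresponding vertex have affine lengths $1$ and $\ccrit+r+k$.

If $k\ne-r$, both lengths exceed $c$. By convexity, the standard triangle of size $c$ at this vertex lies in the polygon and misses the other two edges. Its preimage is an embedded symplectic ball $B^4(c)$ centered at $p'$, on which the torus acts linearly. We conjugate the torus by an element of $G$ taking this embedding to $\iota$. If $k=-r$, we conjugate by any element taking $p'$ to $p$. Since $G$ is connected, the homology classes do not change.
\end{proof}

\subsection{The cohomology of $BG_p$ and $BG_c$}

Let $\pi:E\to BG_p$ be the universal $M$-bundle and $\sigma\subset E$ the section defined by $p$. The pair $(M,p)$ has no cohomology below degree $2$, so restriction to a fiber is an isomorphism $H^2(E,\sigma)\to H^2(M)$. Thus $a$ and $b$ have unique extensions $\hat a,\hat b\in H^2(E)$ that vanish on $\sigma$. The same characterization holds in any pullback of $(E,\sigma)$ to a connected base. Integration along the fiber defines three classes in $H^2(BG_p)$:
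\[
x=\pi_!(\hat a^2\hat b),\qquad y=\pi_!(\hat a\hat b^2),\qquad z=\pi_!(\hat b^3).
\]
Let $R=\Q[x,y,z]$ be the polynomial ring on generators of degree $2$. It maps to $H^*(BG_p)$, and hence to $H^*(BG_c)$ and to each $H^*(BT_k)$. Put
\[
\lambda_k=z-k^2x+ky,\qquad \rho=\prod_{k\in I\setminus\{-r\}}\lambda_k ,
\]
so that $\rho$ has degree $2n$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{le:restrictions}
For every $k\in I$:
\begin{enumerate}
\item the kernel of $R\to H^*(BT_k)$ is $\langle\lambda_k\rangle$;
\item $\kappa^*\lambda_k=2k(ka-b)$ in $H^2(M)$.
\end{enumerate}
\end{lemma}

\begin{thm}\label{thm:stabilizers}
The classes $x,y,z$ induce isomorphisms
\[
H^*(BG_p)\cong R/\langle\lambda_{-r}\,\rho\rangle,\qquad H^*(BG_c)\cong R/\langle\rho\rangle .
\]
\end{thm}

\begin{proof}
Let $N$ be the kernel of $R\to H^*(BG_c)$. By Lemmas~\ref{le:tori} and~\ref{le:restrictions}, each element of $N$ is divisible by every $\lambda_k$ with $k\neq-r$. These linear forms are pairwise non-proportional, so $N\subset\langle\rho\rangle$. With Lemma~\ref{le:upper} this gives
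\[
\frac{1-t^{2n}}{(1-t^2)^3}=P(R/\langle\rho\rangle)\le P(R/N)\le P(BG_c)\le\frac{1-t^{2n}}{(1-t^2)^3}.
\]
Equality holds throughout. Hence $N=\langle\rho\rangle$ and $R\to H^*(BG_c)$ is onto. The same argument with all $n+1$ tori applies to $G_p$.
\end{proof}

\section{Homotopy type of the space of balls with a given center}\label{se:fibration}

The aim of this section is the following result, which is \cite[Theorem 3.1]{ALP}.

\begin{thm}\label{thm:fibration}
The center map $\IEmb\to M$ is a fibration whose fiber $G_p/G_c$ has the rational homotopy type of $S^{4\ell+2i-1}\times\Omega S^{4\ell+2i+1}$.
\end{thm}

We use three standard facts. We write $A(Y)$ for Sullivan's algebra of polynomial forms on $Y$, and $\Lambda$ for a free graded commutative algebra.

\begin{enumerate}
\item[(a)] A connected homotopy fiber of a map with nilpotent source is nilpotent \cite[II.2.2]{HMR}. This applies in turn to $G_p/G_c$, $\IEmb$ and $\Emb$, which are the homotopy fibers of $BG_c\to BG_p$, of $BG_c\to BG$ and of $\IEmb\to B\U(2)$. So a minimal model of finite type for one of these spaces determines its rational homotopy type.
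\item[(b)] Let $Y'\to Y$ be a map of simply connected spaces of finite rational type, represented by a morphism of Sullivan models $\Mm\to\Mm'$. Let $\Mm\to\Mm\otimes\Lambda V$ be a relative Sullivan model of a fibration over $Y$ with connected fiber. Then $\Mm'\otimes_\Mm(\Mm\otimes\Lambda V)$ is a model of its pullback to $Y'$. When $Y'$ is a point, this is a model of the fiber \cite[\S15]{FHT}.
\item[(c)] Base change along a relative Sullivan algebra preserves quasi-isomorphisms \cite[\S14]{FHT}.
\end{enumerate}

\begin{lemma}\label{le:relative}
The fibration $BG_c\to BG_p$ has the relative Sullivan model
\[
\Mm_p=R\otimes\Lambda(v)\ \longrightarrow\ \Mm_c=R\otimes\Lambda(v,g,h),
\]
where $v,g,h$ have degrees $2n+1,\,2n-1,\,2n$, the differential vanishes on $R$, and
\[
dv=\lambda_{-r}\,\rho,\qquad dg=\rho,\qquad dh=\lambda_{-r}\,g-v .
\]
\end{lemma}

\begin{proof}
Represent $x,y,z$ by closed forms on $BG_p$. By Theorem~\ref{thm:stabilizers} there are forms $v$ on $BG_p$ and $g$ on $BG_c$ with $dv=\lambda_{-r}\rho$ and $dg=\rho$. Since $R$ is a domain, the same theorem shows that
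\[
R\otimes\Lambda(v)\to A(BG_p)\qquad\text{and}\qquad R\otimes\Lambda(g)\to A(BG_c)
\]
are quasi-isomorphisms. On $BG_c$ the form $\lambda_{-r}g-v$ is closed and of odd degree, so it has a primitive $h$. This defines a morphism $\Mm_c\to A(BG_c)$ extending the composite $\Mm_p\to A(BG_p)\to A(BG_c)$. Taking $dh$ as a generator in place of $v$ exhibits $\Mm_c$ as the tensor product of $R\otimes\Lambda(g)$ with the contractible algebra $\Lambda(h,dh)$. So this morphism is a quasi-isomorphism too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibration}]
The two columns of \eqref{eq:square} have the same fiber. By (b), we obtain a model of it by setting $x,y,z,v$ equal to zero in $\Mm_c$. The result is $\Lambda(g,h)$ with zero differential, which is the minimal model of $S^{2n-1}\times\Omega S^{2n+1}$.
\end{proof}

\section{The minimal model of the space of unparametrized balls}\label{se:model}

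\begin{thm}\label{thm:model}
The minimal model of $\IEmb$ is $\Lambda(a,b,e,f,g,h)$, where the generators have degrees $2,\,2,\,3,\,3,\,4\ell+2i-1,\,4\ell+2i$ and
\[
da=db=dg=0,\qquad de=a^2,\qquad df=b^2,\qquad dh=(b+ra)\,g .
\]
\end{thm}

\begin{proof}
The subalgebra $\Lambda(a,b,e,f)$ is the minimal model of $M$. Sending $e$ and $f$ to zero gives a quasi-isomorphism from it to $H^*(M)$. Represent $\kappa$ by a morphism $\Mm_p\to\Lambda(a,b,e,f)$. The composite $\Mm_p\to H^*(M)$ equals $\kappa^*$ on $R$, and it kills $v$, whose degree is odd. By \eqref{eq:square}, Lemma~\ref{le:relative}, (b) and (c), the space $\IEmb$ has the model
\[
H^*(M)\otimes\Lambda(g,h),\qquad dg=\kappa^*\rho,\qquad dh=(\kappa^*\lambda_{-r})\,g .
\]
We evaluate these differentials with Lemma~\ref{le:restrictions}(2). If $n\ge3$, then $\kappa^*\rho\in H^{2n}(M)=0$. If $n=2$, then $\rho=\lambda_0\lambda_1$ and $\kappa^*\lambda_0=0$. So $dg=0$ in all cases. Also $\kappa^*\lambda_{-r}=n(b+ra)$. After dividing $h$ by $n$, the model becomes
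\begin{equation}\label{eq:small}
H^*(M)\otimes\Lambda(g,h),\qquad dg=0,\qquad dh=(b+ra)\,g .
\end{equation}
The algebra in the statement is minimal, and by (c) its projection onto \eqref{eq:small} is a quasi-isomorphism.
\end{proof}

\section{The minimal model of the space of parametrized balls}\label{se:modelEmb}

\begin{thm}\label{thm:modelEmb}
The minimal model of $\Emb$ is $\Lambda(a,e,f',w',g,h)$, where the generators have degrees $2,\,3,\,3,\,3,\,4\ell+2i-1,\,4\ell+2i$ and
\[
da=df'=dw'=dg=0,\qquad de=a^2,\qquad dh=(r-1)\,ag .
\]
The coefficient $r-1$ vanishes exactly when $i=0$ and $\ell=1$.
\end{thm}

\begin{proof}
Consider the principal bundle $\Emb\to\Emb/\U(2)$. The derivative at the origin identifies its associated $\C^2$-bundle, as a symplectic vector bundle, with the pullback of $TM$ by the center map. The adjunction formula for $F$ and $C_k$ gives $c_1(M)=2(a+b)$, and $c_2(M)=4ab$ because $\chi(M)=4$. The generators of $H^*(\U(2))$ transgress to the Chern classes. So $\Emb$ has the model
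\[
\Lambda(a,b,e,f,g,h)\otimes\Lambda(u,w),\qquad du=2(a+b),\qquad dw=4ab .
\]
This is a relative Sullivan algebra over the contractible algebra $\Lambda(u,du)$. By (c), setting $u=0$ and $b=-a$ is a quasi-isomorphism. In the quotient,
\[
de=df=a^2,\qquad dw=-4a^2,\qquad dh=(r-1)\,ag .
\]
It remains to put $f'=f-e$ and $w'=w+4e$.
\end{proof}

\section{The rational cohomology rings}\label{se:rings}

Put $\gamma=b+ra$ and $\delta=b-ra$. These classes form a basis of $H^2(M)$, with $\gamma\delta=0$ and $\gamma^2=-\delta^2=n\,ab$.

\begin{cor}\label{cor:ring}
The ring $H^*(\IEmb)$ is the subalgebra of
\[
\Lambda(a,b,g,h)/\langle a^2,\,b^2,\,\gamma g\rangle
\]
generated by $a$, $b$ and the elements $gh^m$, $\delta h^m$ for $m\ge0$. It has the basis
\[
1,\quad\gamma,\qquad \delta h^m,\quad ab\,h^m,\quad gh^m,\quad\delta gh^m\qquad(m\ge0).
\]
In particular, $\IEmb$ is not homotopy equivalent to any finite-dimensional CW-complex.
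\end{cor}

\begin{proof}
In the model \eqref{eq:small}, for $\alpha\in H^*(M)$, we have
\[
d(\alpha gh^m)=0,\qquad d(\alpha h^m)=m\,\gamma\alpha\,gh^{m-1}.
\]
So the coboundaries form the ideal $\langle\gamma g\rangle$. The cocycles are spanned by $H^*(M)$, the elements $\alpha gh^m$, and the elements $\alpha h^m$ with $\gamma\alpha=0$. Finally, the kernel of multiplication by $\gamma$ on $H^*(M)$ has the basis $\delta$, $ab=a\delta$, and its cokernel has the basis $1$, $\delta$.
\end{proof}

\begin{cor}\label{cor:ringEmb}
If $n\ge3$, then $H^*(\Emb)=\Lambda(f',w')\otimes D$, where $D$ is the subalgebra of $\Lambda(a,g,h)/\langle a^2,ag\rangle$ with basis $1$, $ah^m$, $gh^m$ $(m\ge0)$. If $n=2$, then
\[
H^*(\Emb)=\Lambda(a,f',w',g,h)/\langle a^2\rangle .
\]
In neither case is $\Emb$ homotopy equivalent to a finite-dimensional CW-complex.
\end{cor}

\begin{proof}
By (c), we may replace $\Lambda(a,e)$ by $\Q[a]/\langle a^2\rangle$ in Theorem~\ref{thm:modelEmb}. If $n=2$, the differential is then zero. If $n\ge3$, repeat the previous proof with multiplication by $a$ on $\Q[a]/\langle a^2\rangle$. Its kernel is spanned by $a$ and its cokernel by $1$.
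\end{proof}

\begin{remark}\label{rem:comparison}
No change of generators turns Theorem~\ref{thm:model} into the formula $dh=q\,bg$ of \cite[Theorem 5.1]{ALP}. For both models $H^{2n-1}$ is spanned by $g$, and its annihilator in $H^2$ is a line. In \cite{ALP} this line is spanned by $b$, whose square is zero. By Corollary~\ref{cor:ring} it is in fact spanned by $\gamma$, whose square is not. Similarly, for $n=2$ we have $H^4(\Emb)=\Q h$, whereas the model of \cite[Theorem 6.2]{ALP} has no cohomology in degree $4$.

The discrepancy comes from the assertion, in the proof of \cite[Lemma 5.4]{ALP}, that the Whitehead product denoted there by $[a,g]$ vanishes. The Koszul complex written down later in that proof, for $i=0$, agrees with our answer. In the notation used there, the differential of its generator of total degree $4\ell$ is the product of $z-\ell^2x-\ell y$ with a cocycle of degree $4\ell-1$. Modulo $\langle z,\,x^2,\,y^2+2xz\rangle$, the square of this linear form is $2\ell^3xy\neq0$.
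\end{remark}

\appendix

\section{Computation of the fiber integrals}\label{app}

We prove Lemma~\ref{le:restrictions}. Recall that integration along the fiber commutes with pullback and is linear over the cohomology of the base. It sends $\hat a\hat b$ to $1$, and it sends $\hat a^2$ and $\hat b^2$ to $0$.

\subsection{Restriction to $BT_k$}

The pullback of $E$ to $BT_k$ is the Borel construction of the $T_k$-action on $M$. Consider the equivariant Poincar\'e duals of the four invariant spheres of Lemma~\ref{le:tori}. The two spheres that miss $p$ are in classes $F$ and $C_{-k}$. Their duals vanish at $p$, so they are $\hat a$ and $\hat b-k\hat a$. The two spheres through $p$ are in classes $F$ and $C_k$. Their duals are therefore $\hat a-\xi$ and $\hat b+k\hat a-\eta$ for some $\xi,\eta\in H^2(BT_k)$. Restriction to $p$ shows that $-\xi$ and $-\eta$ are the two isotropy weights at $p$. Hence $H^*(BT_k)=\Q[\xi,\eta]$.

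Spheres corresponding to opposite edges are disjoint, so
\[
\hat a(\hat a-\xi)=0,\qquad(\hat b-k\hat a)(\hat b+k\hat a-\eta)=0 .
\]
Equivalently,
\[
\hat a^2=\xi\,\hat a,\qquad \hat b^2=\eta\,\hat b+(k^2\xi-k\eta)\,\hat a .
\]
Multiply the first identity by $\hat b$, multiply the second by $\hat a$ and by $\hat b$, and integrate along the fiber. This gives
\[
x\mapsto\xi,\qquad y\mapsto\eta,\qquad z\mapsto k^2\xi-k\eta .
\]
The kernel of this map is generated by $z-k^2x+ky=\lambda_k$, which proves (1).

\subsection{Restriction to $M$}

The pullback $\kappa^*E$ is $G\times_{G_p}M$. The map $[\phi,p']\mapsto(\phi(p),\phi(p'))$ identifies it with $M\times M$, fibered over the first factor, and it takes the section to the diagonal. Since $G$ acts trivially on $H^*(M)$, we get
\[
\hat a=1\otimes a-a\otimes1,\qquad\hat b=1\otimes b-b\otimes1 .
\]
Hence $\hat a^2=-2\,a\otimes a$, $\hat b^2=-2\,b\otimes b$ and $\hat b^3=0$. Integrating over the second factor gives
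\[
\kappa^*x=-2a,\qquad\kappa^*y=-2b,\qquad\kappa^*z=0 .
\]
Thus $\kappa^*\lambda_k=2k^2a-2kb$, which proves (2).\qed

\end{document}
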